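# An elementary proof of Milman's isoperimetric theorem on three-dimensional cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Milman proved that balls about a corner, cylinders about a short edge and half-spaces solve the isoperimetric problem in the box with edges $(\beta,1,1)$ on explicit ranges of volumes. We give a short proof of his theorem, with slightly larger ranges. Slicing bounds the perimeter of a set in terms of a single chord of the isoperimetric profile of the square, and the resulting expression is estimated by hand. The only isoperimetric input is the classical inequality in the plane. The proof uses no regularity theory, stability analysis, classification of surfaces or machine computation.

## 1. Introduction

Fix $\beta\in(0,1]$ and let $Q=(0,\beta)\times(0,1)^2$, viewed as a slab of width $\beta$ over the unit square. Write $|E|$ for Lebesgue measure and $P(E)$ for relative perimeter, which does not count boundary lying on the walls. The normalized volume and perimeter of $E\subset Q$ are
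$$V(E):=|E|/\beta,\qquad A(E):=P(E)/\beta .$$
A set is *minimizing* if it has the least perimeter among sets of its volume. Since complements have equal perimeter, we only consider volumes $\bar v\in(0,1/2]$.

### 1.1 The main idea

Slice $E$ perpendicularly to the short edge. The isoperimetric inequality in the square then bounds $A(E)$ from below by a one-dimensional functional of the areas of the slices. This standard step is also the starting point of Milman [9]. He shows that the minimizers of the functional solve an ODE whose first integral is a chord of the profile of the square [9, §§2.4–2.5], and then rules out the unwanted solutions.

We use the chord without the ODE. To an *arbitrary* set we attach the chord joining the areas of its smallest and largest slices. One application of Cauchy–Schwarz bounds the perimeter in terms of this chord alone. This kind of calibration is classical for autonomous one-dimensional integrals, and is familiar from the theory of phase transitions [10].

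Two observations make the bound effective.

- If no slice has area above $1/\pi$, the bound dominates a convex combination of the perimeters of the ball and the cylinder (Lemma 3.1). This replaces the instability theorem for unduloids.
- A chord reaching moderately beyond $1/\pi$ can be cut back to $1/\pi$ without increasing the bound (Lemma 3.2). A pointwise comparison reduces this to chords through the origin, where it follows from a sum-of-squares identity. This replaces Propositions 4.1 and 4.2 of [9] and the computer-assisted appendix.

The remaining chords, and the half-space range, need only crude estimates.

### 1.2 Three-dimensional cube

The sphere–cylinder–plane conjecture (see [8, 14]) asserts that the following sets, intersected with $Q$, are minimizing:

- a ball about a corner, for $\bar v\in(0,\frac{4\pi}{81}\beta^2]$;
- a cylinder about an edge of length $\beta$, for $\bar v\in[\frac{4\pi}{81}\beta^2,\frac1\pi]$;
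- the half-space $(0,\beta)\times(0,1)\times(0,\bar v)$, for $\bar v\in[\frac1\pi,\frac12]$.

The main theorem of [9] confirms it on explicit ranges.

**Theorem 1.1** (Milman [9, Theorem 1.2]). *Let $\beta\in(0,1]$, and let $v_{\min}\simeq0.120582$ be the constant of [9].*

1. *Balls are minimizing for $0<\bar v\le\min(\frac{4\pi}{81}\beta^2,\frac{v_{\min}}\beta)$. This is their whole conjectured range if $\beta\le(\frac{81v_{\min}}{4\pi})^{1/3}\simeq0.919431$.*
2. *Cylinders are minimizing for $\frac{4\pi}{81}\beta^2\le\bar v\le\max\big(\frac1\pi-\frac\beta4,\min(\frac{4\pi}{81},\frac{v_{\min}}\beta)\big)$.*
3. *Half-spaces are minimizing for $\frac1\pi+\frac\beta4\le\bar v\le\frac12$.*

*In particular, the conjecture holds at every $\bar v\in(0,\frac12]$ with $|\bar v-\frac1\pi|\ge\frac\beta4$.*

The proof in [9] uses regularity of minimizers with Lipschitz density, the instability of unduloids [12], and interval arithmetic for elliptic integrals on a $647\times535$ mesh. For the endpoints $\frac1\pi\pm\frac\beta4$ it also uses the classification of minimizers of low genus [13] and a differential inequality derived from Gauss–Bonnet [8].

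Recent preprints prove the entire conjecture: OpenAI [11] for $\beta=1$, and Deng, Li and Liu [5] for all $\beta$. Their results go beyond Theorem 1.1, and we do not recover them. Both start from the structure theory of [8, 13], and then exclude surfaces of higher genus by substantial further arguments that include exact or certified computations.

We prove the following slight strengthening of Theorem 1.1, using none of the results just mentioned.

**Theorem 1.2.** *Let $\beta\in(0,1]$. The conjecture holds at $\bar v\in(0,\frac12]$ in each of the following cases:*
$$\text{(i)}\ \ \bar v\le\min\Big(\frac1{2\pi},\frac{6}{5\pi^2\beta}\Big),\qquad \text{(ii)}\ \ \bar v\le\frac1\pi-\frac{5\beta}{24},\qquad \text{(iii)}\ \ \bar v\ge\frac{1+\beta^2}\pi .$$

*Proof of Theorem 1.1 from Theorem 1.2.* We have $\frac{4\pi}{81}<\frac1{2\pi}$ and $v_{\min}<\frac6{5\pi^2}=0.12158\ldots$, so (i) covers all $\bar v\le\min(\frac{4\pi}{81},\frac{v_{\min}}\beta)$. Case (ii) covers all $\bar v\le\frac1\pi-\frac\beta4$. Finally, if $\frac1\pi+\frac\beta4\le\bar v\le\frac12$, then $\beta\le2-\frac4\pi<\frac\pi4$. Hence $\frac{\beta^2}\pi<\frac\beta4$, and (iii) applies. ∎

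Section 2 derives the chord bound. Section 3 estimates it and proves Theorem 1.2.

## 2. Isoperimetry on the slab

It is convenient to multiply volumes, areas of slices and the width by $\pi$. We set
$$m:=\pi\bar v,\qquad T:=\pi\beta,\qquad J(x):=\sqrt{\min(x,\,1,\,\pi-x)}\quad(0\le x\le\pi).$$
The function $J$ is continuous and concave, and $J(\pi-x)=J(x)$.

### 2.1 The profile of the base

The following inequality is well known [4, 7]. We include a folklore proof.

**Lemma 2.1.** *Every polygonal set $F\subset(0,1)^2$ has relative perimeter $P(F)\ge J(\pi|F|)$.*

*Proof.* We may assume $P(F)<1$. Then neither coordinate projection of the relative boundary of $F$ covers $(0,1)$. So some horizontal segment and some vertical segment across the square both avoid this boundary. The cross they form is connected, so after passing to the complement if necessary, it is disjoint from $F$.

The cross divides $F$ into four pieces $F_i$, each meeting the boundary of the square only along two adjacent sides. Reflecting in these sides and applying the planar isoperimetric inequality gives $(4P(F_i))^2\ge4\pi\cdot4|F_i|$. Hence $P(F)\ge\sum_i\sqrt{\pi|F_i|}\ge\sqrt{\pi|F|}$. ∎

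### 2.2 Reduction to a chord

For $0\le x_0\le x_1\le\pi$, let $\ell=\ell_{x_0,x_1}$ be the affine function on $[x_0,x_1]$ that agrees with $J$ at the endpoints. By concavity, $0\le\ell\le J$. We put $\ell/J:=0$ where $J=0$. For $x_0\le m\le x_1$ define
$$S(x_0,x_1):=\int_{x_0}^{x_1}\sqrt{1-\frac{\ell(x)^2}{J(x)^2}}\,dx,\qquad \Phi(x_0,x_1):=\ell(m)+\frac{S(x_0,x_1)}T .$$

**Proposition 2.2.** *Let $E\subset Q$ have finite perimeter and $V(E)=\bar v$. There exist $0\le x_0\le m\le x_1\le\pi$ such that both of the following hold:*
$$A(E)\ge\Phi(x_0,x_1),\tag{2.1}$$
$$A(E)^2\ge\ell_{x_0,x_1}(m)^2+\frac{(x_1-x_0)^2}{T^2}.\tag{2.2}$$

*Proof.* Suppose first that $E$ is polyhedral, and that the outer unit normal $(n_1,n')\in\mathbb R\times\mathbb R^2$ satisfies $n'\ne0$ on every face of $\Sigma=\partial E\cap Q$. Let $E_t$ and $\Sigma_t$ denote the slices at first coordinate $t$, and let $x(t):=\pi|E_t|$. This function is continuous and piecewise polynomial, and its average is $m$. Extend it continuously to $[0,\beta]$, and let $x_0$ and $x_1$ be its minimum and maximum.

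For almost every $t$,
$$\frac{x'(t)}\pi=-\int_{\Sigma_t}\frac{n_1}{|n'|}\,d\mathcal H^1,\qquad P(E_t)=\int_{\Sigma_t}d\mathcal H^1 .$$
The vector $(n_1/|n'|,1)$ has length $1/|n'|$. The coarea formula, the triangle inequality and Lemma 2.1 therefore give the usual slicing inequality (compare [3, 6, 9]):
$$A(E)=\frac1\beta\int_0^\beta\!\!\int_{\Sigma_t}\frac{d\mathcal H^1}{|n'|}\,dt\ \ge\ \frac1\beta\int_0^\beta\sqrt{(x'/\pi)^2+J(x)^2}\,dt .\tag{2.3}$$
Taking the scalar product with the unit vector $\big(\sqrt{1-\ell^2/J^2},\,\ell/J\big)$, we get
$$\sqrt{(x'/\pi)^2+J(x)^2}\ \ge\ \frac{|x'|}\pi\sqrt{1-\frac{\ell(x)^2}{J(x)^2}}+\ell(x).$$
Since $x(t)$ traverses $[x_0,x_1]$, the average of the first term on the right is at least $S(x_0,x_1)/T$. Since $\ell$ is affine, the average of the second is $\ell(m)$. This proves (2.1).

Similarly, the averages of $|x'|/\pi$ and $J(x)$ are at least $(x_1-x_0)/T$ and $\ell(m)$. So (2.2) follows from (2.3) and the triangle inequality.

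The general case follows by routine approximation. There are continuous piecewise affine functions $f_k$ on $\overline Q$ and numbers $\eta_k\downarrow0$ with
$$\|f_k-1_E\|_{L^1}\le\eta_k^2,\qquad\int_Q|\nabla f_k|\to P(E).$$
This follows from smooth approximation in $BV$ [1, Theorem 3.9] and the density of piecewise affine functions in $W^{1,1}(Q)$. Adding a small multiple of the second coordinate, we may assume that $\partial_2f_k\neq0$ on every piece. By the coarea formula, some $E_k=\{f_k>s_k\}$ with $s_k\in(\eta_k,1-\eta_k)$ satisfies $P(E_k)\le(1-2\eta_k)^{-1}\int_Q|\nabla f_k|$. Also $|E_k\triangle E|\le\eta_k$.

The first part of the proof applies to each $E_k$. Pass to a subsequence along which the endpoints of the chords converge. Both $\ell_{x_0,x_1}(m)$ and $S(x_0,x_1)$ are continuous on $\{x_0\le m\le x_1\}$, the latter by bounded convergence. Hence (2.1) and (2.2) pass to the limit. ∎

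We will estimate $S$ by comparing concave functions with tents.

**Lemma 2.3.** *Let $g$ be concave on an open interval of length $d$, with values in $[0,1]$, and let $0\le\epsilon\le\sup g$. Then*
$$\int\sqrt g\ \ge\ \frac23\,d\sqrt\epsilon,\qquad\int\sqrt{g(2-g)}\ \ge\ \frac\pi4\,d\sqrt\epsilon .$$

*Proof.* The function $g$ dominates a tent of height $\epsilon$ over the interval, whose apex may lie above an endpoint. The values of this tent are uniformly distributed on $[0,\epsilon]$, and both integrands increase with $g$. So the integrals are at least
$$d\int_0^1\sqrt{\epsilon s}\,ds=\frac23d\sqrt\epsilon\qquad\text{and}\qquad d\int_0^1\sqrt{\epsilon s(2-\epsilon s)}\,ds\ge d\sqrt\epsilon\int_0^1\sqrt{s(2-s)}\,ds=\frac\pi4d\sqrt\epsilon .\qquad∎$$

## 3. Three-dimensional cube

### 3.1 The conjectured profile

At volume $\bar v=m/\pi$, the eighth ball, the quarter cylinder and the half-space have normalized perimeters
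$$B(m):=\Big(\frac{9m^2}{2T}\Big)^{1/3},\qquad\sqrt m,\qquad1 .$$
The least of these is $B(m)$ for $m\le\frac{4T^2}{81}$, is $\sqrt m$ for $\frac{4T^2}{81}\le m\le1$, and is $1$ for $m\ge1$. These are the three ranges in the conjecture. In their ranges the ball and the cylinder have radii at most $2\beta/3$ and $2/\pi$, so they fit in $Q$.

Thus the conjecture holds at $\bar v$ provided that every set of finite perimeter with $V(E)=\bar v$ satisfies
$$A(E)\ge\min\big(B(m),\sqrt m,1\big).\tag{3.1}$$
From now on $m>0$ and $0\le x_0\le m\le x_1\le\pi$.

### 3.2 Chord analysis: balls and cylinders

We distinguish three cases according to the position of $x_1$. The first corresponds to the isoperimetric problem between two parallel planes, which is usually solved by proving that unduloids are unstable [2, 12, 15].

**Lemma 3.1.** *If $x_1\le1$, then $\Phi(x_0,x_1)\ge\min(B(m),\sqrt m)$.*

*Proof.* Put $a=\sqrt{x_0}$, $b=\sqrt{x_1}$, $c=a+b$ and $k=(b-a)/c\in[0,1]$. Then $\ell(x)=(x+ab)/c$ and $4ab=(1-k^2)c^2$. If $a<b$, the function
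$$1-\frac{\ell(x)^2}{J(x)^2}=1-\frac{x+2ab+a^2b^2/x}{c^2}$$
is concave on $(a^2,b^2)$ and tends to $k^2$ as $x\to ab$. Lemma 2.3 gives $S(x_0,x_1)\ge\frac23(b^2-a^2)k=\frac23k^2c^2$, which is also true if $a=b$. Therefore
$$\Phi(x_0,x_1)\ \ge\ (1-k^2)\Big(\frac mc+\frac c4\Big)+k^2\Big(\frac m{2c}+\frac m{2c}+\frac{2c^2}{3T}\Big)\ \ge\ (1-k^2)\sqrt m+k^2B(m),$$
by the arithmetic–geometric mean inequality in each bracket. ∎

The other two cases use the following assumption on the volume:
$$m<1\qquad\text{and}\qquad T(m-x)\le\tfrac65(1-x)^2\quad\text{for all }x\in[0,m].\tag{3.2}$$

**Lemma 3.2.** *Assume (3.2). If $1<x_1\le2$, then $\Phi(x_0,x_1)\ge\Phi(x_0,1)$.*

*Proof.* Put $a=\sqrt{x_0}<1$ and $z=\frac{1-x_0}{x_1-x_0}\in(0,1)$. Substitute $x=a^2+(1-a^2)s$ with $0\le s\le1/z$, and write $\sigma=\min(s,1)$. Since $x_1<\pi-1$, we have
$$J^2=a^2+(1-a^2)\sigma,\qquad\ell_{x_0,x_1}=a+(1-a)zs,\qquad\ell_{x_0,1}=a+(1-a)s\quad(s\le1).$$
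Evaluating the chords at $x=m$ and using (3.2),
$$T\big(\ell_{x_0,1}(m)-\ell_{x_0,x_1}(m)\big)=(1-a)(1-z)\frac{T(m-a^2)}{1-a^2}\le\tfrac65(1-a^2)(1-a)(1-z).$$
It therefore suffices to prove that
$$S(x_0,x_1)-S(x_0,1)\ge\tfrac65(1-a^2)(1-a)(1-z).\tag{3.3}$$

*Reduction to $a=0$.* For $0\le h\le\sigma\le1$ with $\sigma>0$, set
$$L=a+(1-a)h,\qquad R^2=a^2+(1-a^2)\sigma,\qquad\psi_a(\sigma,h)=\sqrt{1-L^2/R^2}.$$
By convexity $L^2\le a^2+(1-a^2)h$, so $L^2<R^2$ when $h<\sigma$. As $\psi_a(1,1)=0$, the left side of (3.3) equals $(1-a^2)D_a$, where
$$D_a:=\int_0^{1/z}\big(\psi_a(\sigma,zs)-\psi_a(\sigma,\sigma)\big)\,ds .$$
Now $R^2\ge\sigma$, and
$$R^2-L^2=(1-a^2)(\sigma-h^2)-2a(1-a)h(1-h)\le\sigma-h^2 .$$
Hence, for $0<h<\sigma$,
$$-\partial_h\psi_a=(1-a)\sqrt{\frac1{R^2-L^2}-\frac1{R^2}}\ \ge\ (1-a)\sqrt{\frac1{\sigma-h^2}-\frac1\sigma}=-(1-a)\,\partial_h\psi_0 .$$
Integrating over $zs<h<\sigma$ and then over $s$ gives $D_a\ge(1-a)D_0$. It remains to show that $D_0\ge\frac65(1-z)$.

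*The case $a=0$.* Let $q=\sqrt{1-z^2}$. We have
$$D_0=\int_0^1\big(\sqrt{1-z^2s}-\sqrt{1-s}\big)\,ds+\int_1^{1/z}\sqrt{1-z^2s^2}\,ds .$$
The first integral equals $\frac23\big(\frac{1-q^3}{1-q^2}-1\big)=\frac23\cdot\frac{1-z^2}{1+q}$. The second is at least $\frac23(\frac1z-1)q$ by Lemma 2.3. Thus
$$D_0\ge\frac23(1-z)\Big(\frac{1+z}{1+q}+\frac qz\Big).$$
Writing $z=\frac{1-\tau^2}{1+\tau^2}$ and $q=\frac{2\tau}{1+\tau^2}$ with $\tau\in(0,1)$, we find
$$\frac{1+z}{1+q}+\frac qz=\frac{2(1+\tau^2)}{(1+\tau)^2(1-\tau)}=\frac95+\frac{(1-5\tau)^2+\tau(1-3\tau)^2}{5(1+\tau)^2(1-\tau)}\ \ge\ \frac95 .$$
So $D_0\ge\frac65(1-z)$, as required. ∎

**Lemma 3.3.** *Assume (3.2). If $x_1>2$, then $\ell(m)^2+(x_1-x_0)^2/T^2\ge m$.*

*Proof.* Let $d=x_1-x_0$. Since $d\ge2-x_0$, we have $d\ge2(1-x_0)$ and $d^2\ge4(1-x_0)$. With $\theta=(m-x_0)/d\in[0,1]$, we have $\ell(m)\ge(1-\theta)\sqrt{x_0}$, and so $\ell(m)^2\ge(1-2\theta)x_0$. Using (3.2) and $\frac65T\le\frac65\pi<4$, we obtain
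$$m-\ell(m)^2\le(m-x_0)\Big(1+\frac{2x_0}d\Big)\le\frac{m-x_0}{1-x_0}\le\frac{6(1-x_0)}{5T}\le\frac{4(1-x_0)}{T^2}\le\frac{d^2}{T^2}.\qquad∎$$

### 3.3 Chord analysis: half-spaces

**Lemma 3.4.** *If $1+\beta^2\le m\le\pi/2$, then $\Phi(x_0,x_1)\ge1$.*

*Proof.* Here $J(m)=1$, so we may assume $d:=x_1-x_0>0$. Put $\epsilon=1-\ell(m)\ge0$. The assumption on $m$ implies that for all $x\in[0,\pi]$,
$$1-J(x)\le1-J(x)^2=\max(0,\,1-x,\,x-\pi+1)\le\max(0,\,|x-m|-\beta^2)\le\frac{(x-m)^2}{4\beta^2}.$$
Average this over $x=x_0$ and $x=x_1$ with weights $\frac{x_1-m}d$ and $\frac{m-x_0}d$:
$$\epsilon\le\frac{(m-x_0)(x_1-m)}{4\beta^2}\le\frac{d^2}{16\beta^2}.$$
The function $g=J-\ell$ is concave on $[x_0,x_1]$, takes values in $[0,1]$, and has $g(m)=\epsilon$. Since $J\le1$, we have $0\le\ell/J\le1-g$. By Lemma 2.3,
$$S(x_0,x_1)\ge\int_{x_0}^{x_1}\sqrt{g(2-g)}\,dx\ge\frac\pi4\,d\sqrt\epsilon\ge\pi\beta\epsilon=T\epsilon .$$
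Hence $\Phi(x_0,x_1)\ge(1-\epsilon)+\epsilon=1$. ∎

### 3.4 Concluding the proof

*Proof of Theorem 1.2.* Let $E$ have finite perimeter and $V(E)=\bar v$, and take $x_0,x_1$ from Proposition 2.2. We verify (3.1). In case (iii), it follows from (2.1) and Lemma 3.4.

Each of the other two cases implies (3.2). Case (i) says that $m\le\frac12$ and $Tm\le\frac65$. So for $x\in[0,m]$,
$$T(m-x)\le\tfrac65\Big(1-\frac xm\Big)\le\tfrac65(1-2x)\le\tfrac65(1-x)^2 .$$
Case (ii) says that $T\le\frac{24}5(1-m)$. So $m<1$, and for $x\in[0,m]$,
$$T(m-x)\le\tfrac65\cdot4(1-m)(m-x)\le\tfrac65(1-x)^2 .$$

If $x_1\le2$, then (2.1) and Lemmas 3.2 and 3.1 give
$$A(E)\ge\Phi(x_0,x_1)\ge\Phi\big(x_0,\min(x_1,1)\big)\ge\min\big(B(m),\sqrt m\big).$$
If $x_1>2$, then (2.2) and Lemma 3.3 give $A(E)\ge\sqrt m$. ∎
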